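# A short construction of a self-dual $(21_4)$ configuration with threefold symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berman, Gévay and Pisanski proved that there is a self-dual geometric polycyclic $(21_4)$ configuration with threefold rotational symmetry. We give a short proof that can be checked entirely by hand. The points are the images of four explicit vectors under the symmetries of an equilateral triangle, and the lines are their polars. All 84 incidences follow from five one-line identities and one equation in one real variable. The resulting configuration is isomorphic to neither of the two previously known polycyclic $(21_4)$ configurations.

## 1. Introduction

A *geometric $(n_4)$ configuration* consists of $n$ distinct points and $n$ distinct straight lines in the Euclidean plane, with exactly four of the points on each line and exactly four of the lines through each point. It is *self-dual* if some incidence-preserving bijection exchanges its points and lines. It is *polycyclic* if its full group of rotational symmetries is nontrivial and all orbits of points and of lines under that group have the same size [1, 2].

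### Previous results

Grünbaum and Rigby [5] described a $(21_4)$ configuration $\mathrm{GR}$ with sevenfold symmetry and conjectured that there is no other $(21_4)$ configuration. The figure had appeared earlier in work of Kárteszi; see [3]. Berman, Gévay and Pisanski disproved the conjecture by constructing a configuration $\mathrm B$. Their main theorem [1, Theorem 3.1] is the following.

**Theorem 1.** *There exists a self-dual geometric, polycyclic $(21_4)$ configuration with threefold rotational symmetry.*

They give two existence proofs, and I know of no others.

- The synthetic proof [1, §3] is a construction in seventeen steps. It uses a continuity argument whose sign change is checked in a dynamic geometry model. A last incidence is then obtained from cyclic quadrilaterals and a spiral similarity.
- The analytic proof [1, §5] solves two polynomial equations in two unknowns with *Mathematica*, in terms of roots of polynomials of degree 12. It then verifies by machine that two further large determinants vanish.

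### What is new

Section 2 is a complete proof of Theorem 1. It uses only inner products, elementary facts about lines and circles, and the intermediate value theorem. It includes the proof that the points and lines are distinct and that there are no unintended incidences.

The simplification comes from using a new, more symmetric example $\mathcal C$ in place of $\mathrm B$. It has the full symmetry group of an equilateral triangle, whereas $\mathrm B$ has only the rotations. Its self-duality is a polarity. Together, these symmetries reduce the 84 incidences to six. We do not reprove the realizability of the particular incidence structure $\mathrm B$.

Section 3, which is not needed for Theorem 1, proves the following.

**Proposition 2.** *As an incidence structure, $\mathcal C$ is isomorphic to neither $\mathrm{GR}$ nor $\mathrm B$.*

So $\mathcal C$ also disproves the Grünbaum–Rigby conjecture. It shows in addition that there are at least three geometric polycyclic $(21_4)$ configurations, which corrects the count of two in [1, Corollary 6.3].

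Imposing symmetry to reduce the number of equations is a standard method [4]. Reciprocation and a continuity argument are both used in [1]. Lu [6] also specifies configurations by a symmetric point set and a polarity.

## 2. Proof of Theorem 1

Identify $\mathbb R^2$ with $\mathbb C$, write $a\cdot b$ for the Euclidean inner product, and put $\omega=e^{2\pi i/3}$. Let $D$ be the group of order six generated by $z\mapsto\omega z$ and $z\mapsto\bar z$. Its three mirrors have slopes $0$ and $\pm\sqrt3$.

Given $k>0$, associate with each point $a\neq0$ the line
$$\ell(a)=\{z: a\cdot z=-k\}.$$
Distinct points give distinct lines, and
$$b\in\ell(a)\iff a\in\ell(b),\qquad\qquad g\,\ell(a)=\ell(ga)\quad(g\in D).\tag{1}$$
We shall find $k$ and a $D$-invariant set $S$ of 21 nonzero points such that each line $\ell(a)$, $a\in S$, contains exactly four points of $S$.

### Step 1. Four vectors

For $0\le t\le\frac13$, put $q=1+t+t^2$, $k=2tq$, and
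$$v=\bigl(\sqrt3,\;1+2t\bigr),\qquad u=tv,\qquad w=-q\Bigl(\frac{1+t}{\sqrt3},\;\frac{1-t}{1+2t}\Bigr),\qquad x=-q\Bigl(\frac2{\sqrt3},\;0\Bigr).$$
Then $|v|^2=4q$, and both $u$ and $\omega^2v$ have first coordinate $\sqrt3\,t$. Hence, for every $t$,
$$
\begin{aligned}
u\cdot\omega^{\pm1}v&=-\tfrac12t|v|^2=-k,\\
u\cdot x=\omega^2v\cdot x&=-2tq=-k,\\
u\cdot w&=-tq\bigl((1+t)+(1-t)\bigr)=-k,\\
\bar v\cdot w&=-q\bigl((1+t)-(1-t)\bigr)=-k.
\end{aligned}\tag{2}
$$
We need one more relation:
$$w\cdot\omega^{\pm1}w=-k.\tag{3}$$
This says that $|w|^2=2k$, that is,
$$q\left(\frac{(1+t)^2}{3}+\frac{(1-t)^2}{(1+2t)^2}\right)=4t.\tag{4}$$
At $t=0$ the left side is $\frac43>0$. At $t=\frac13$ it is
$$\tfrac{13}9\bigl(\tfrac{16}{27}+\tfrac4{25}\bigr)<\tfrac32\bigl(\tfrac23+\tfrac16\bigr)=\tfrac54<\tfrac43.$$
By the intermediate value theorem, (4) has a solution $t\in(0,\frac13)$. Fix such a $t$. Let $U,V,W,X$ be the $D$-orbits of $u,v,w,x$, and let $S$ be their union.

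### Step 2. There are 21 points

After division by $4q$, the squared lengths of $u,w,x,v$ are, in this order,
$$t^2<t<q/3<1.$$
So the four orbits lie on four different circles about $0$.

The vectors $u$ and $v$ have slope $(1+2t)/\sqrt3\in(1/\sqrt3,\,1)$, so their argument $\theta$ satisfies
$$30^\circ<\theta<45^\circ.\tag{5}$$
The slope of $w$ is $\sqrt3\,\frac{1-t}{(1+t)(1+2t)}\in(0,\sqrt3)$. Thus $u,v,w$ lie on no mirror, while $x$ lies on one. Therefore $|S|=6+6+6+3=21$.

### Step 3. Four points on each line

Write $a_j=\omega^ja$ and $a_j'=\omega^j\bar a$, with indices modulo 3. Conjugation exchanges $a_j$ and $a'_{-j}$, and $x'_j=x_j$. Applying $D$ to (2) and (3) gives the following incidences. Those of the other fourteen lines are obtained by adding 1 or 2 to all indices.

| line | contains | line | contains |
|---|---|---|---|
| $\ell(u_0)$ | $v_1,\ v_2,\ w_0,\ x_0$ | $\ell(u'_0)$ | $v'_1,\ v'_2,\ w'_0,\ x_0$ |
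| $\ell(v_0)$ | $u_1,\ u_2,\ w'_0,\ x_1$ | $\ell(v'_0)$ | $u'_1,\ u'_2,\ w_0,\ x_2$ |
| $\ell(w_0)$ | $w_1,\ w_2,\ u_0,\ v'_0$ | $\ell(w'_0)$ | $w'_1,\ w'_2,\ u'_0,\ v_0$ |
| $\ell(x_0)$ | $u_0,\ u'_0,\ v_2,\ v'_1$ | | |

### Step 4. No other incidences

There are ten unordered pairs of orbits, counting an orbit paired with itself. By (1), for each pair it suffices to test one line $\ell(a)$, with $a$ in the first orbit, against all points $b$ of the second.

- **$UV$, $WW$, $XU$, $XV$.** The table already lists two points of the second orbit on $\ell(a)$, and a line meets a circle at most twice.

- **$UU$.** Here $|a\cdot b|\le|u|^2=2tk<k$.

- **$VV$, $XX$.** The angle between $a$ and $b$ is one of $0^\circ$, $120^\circ$, $2\theta$, $120^\circ-2\theta$, $240^\circ-2\theta$. By (5), it is less than $90^\circ$ or at least $120^\circ$. So either $a\cdot b>0$, or $a\cdot b\le-\frac12|a|^2<-\frac12|w|^2=-k$.

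- **$WU$, $WV$, $WX$.** Each of the six lines $\ell(w_j),\ell(u_j),\ell(v'_j)$, $j=1,2$, meets $\ell(w_0)$ in $w_1$ or $w_2$, and hence nowhere else. By the table, these lines cover all of $U\cup V\cup X$ except $u_0$ and $v'_0$. So $\ell(w_0)$ contains no further point of $U\cup V\cup X$.

### Conclusion

Let $\mathcal C$ consist of the 21 points of $S$ and the 21 lines $\ell(a)$, $a\in S$. Each line contains exactly four of the points. By (1), each point lies on exactly four of the lines, and the polarity $a\leftrightarrow\ell(a)$ is a self-duality.

An isometry preserving $S$ fixes its centroid $0$, so by Step 2 it preserves the equilateral triangle $X$. The symmetry group of $\mathcal C$ is therefore exactly $D$, and its rotation group has order three. Since $0\notin S$, every rotation orbit of points has three elements. By (1), so does every rotation orbit of lines. Thus $\mathcal C$ is polycyclic with threefold rotational symmetry. ∎

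### Remarks

**Origin of the formulas.** Taking $u$ parallel to $v$, with $k=\frac12|u||v|$, makes $\ell(u)$ a side of the triangle $v_0v_1v_2$. The direction of $v$ is chosen so that $u$ and $v_2$ lie on a vertical line. We define $x$ as the pole of that line, and $w$ as the pole of the line through $u$ and $\bar v$. Only (3) remains to be arranged.

**Numerical values.** Clearing denominators turns (4) into
$$(t-1)(t^5+5t^4+13t^3+8t^2+t-1)=0.$$
The quintic is increasing for $t>0$, so the solution in $(0,\frac13)$ is unique. To draw $\mathcal C$, use $t\approx0.2534$, $k\approx0.668$ and
$$u\approx(0.439,\,0.382),\quad v\approx(1.732,\,1.507),\quad w\approx(-0.953,\,-0.653),\quad x\approx(-1.521,\,0).$$

**Self-reciprocity.** The map $a\mapsto\ell(a)$ is reciprocation in the circle $|z|^2=k$ followed by a half-turn. So $\mathcal C$, like $\mathrm B$, is self-reciprocal in the sense of [1, §3.2].

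## 3. Proof of Proposition 2

Call two points of a configuration *joined* if they lie on a common line of the configuration. Call a point–line pair $(p,L)$ *remote* if $p$ is joined to none of the four points of $L$. The following property is invariant under isomorphism:

> $(*)$ There are remote pairs $(p,L)$ and $(p',L')$ with $p'\in L$.

**$\mathcal C$ has property $(*)$.** The lines through $w'_0$ are $\ell(w'_1)$, $\ell(w'_2)$, $\ell(u'_0)$ and $\ell(v_0)$. None of them contains any of $w_1,w_2,u_0,v'_0$. Hence $(w'_0,\ell(w_0))$ is remote. So is its image $(w_1,\ell(w'_1))$ under $z\mapsto\omega\bar z$, and $w_1\in\ell(w_0)$.

**$\mathrm{GR}$ does not.** Its points are the vertices $E_j,F_j,H_j$ ($j\in\mathbb Z_7$) of three concentric regular heptagons, and its lines are
$$\{E_{j\pm1},F_{j\pm3}\},\qquad\{F_{j\pm2},H_{j\pm1}\},\qquad\{H_{j\pm3},E_{j\pm2}\}.$$
The index shift and the map $E_j\mapsto F_{2j}$, $F_j\mapsto H_{2j}$, $H_j\mapsto E_{2j}$ are automorphisms. So all points are equivalent to $E_0$. The points not joined to $E_0$ are
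$$E_{\pm1},\quad F_0,\quad F_{\pm1},\quad H_0,\quad H_{\pm3},$$
and no four of these form a line. Thus $\mathrm{GR}$ has no remote pair.

**$\mathrm B$ does not.** The left half of the next table is the definition of $\mathrm B$ from [1, Table 1]. The right half is read off from it. As before, indices may be shifted modulo 3.

| line | its points | point | points not joined to it |
|---|---|---|---|
| $r_0$ | $M_0,M_1,G_1,P_0$ | $R_0$ | $B_0,B_1,C_1,C_2,G_1,G_2,M_0,M_2$ |
| $y_0$ | $M_2,B_1,C_0,P_0$ | $Y_0$ | $B_1,C_0,M_0,M_2,P_0,P_1,Y_1,Y_2$ |
| $g_0$ | $B_0,C_1,R_1,P_0$ | $G_0$ | $B_0,C_1,G_1,G_2,P_0,P_1,R_1,R_2$ |
| $m_0$ | $Y_2,R_0,R_1,P_1$ | $M_0$ | $B_0,B_1,C_0,C_2,R_0,R_1,Y_0,Y_1$ |
| $b_0$ | $C_0,C_2,Y_1,G_0$ | $B_0$ | $C_0,G_0,M_0,M_2,P_1,R_0,R_2,Y_2$ |
| $c_0$ | $B_0,B_2,G_1,Y_0$ | $C_0$ | $B_0,G_2,M_0,M_1,P_1,R_1,R_2,Y_0$ |
| $p_0$ | $R_0,Y_0,G_0,M_1$ | $P_0$ | $B_2,C_2,G_0,G_2,P_1,P_2,Y_0,Y_2$ |

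The only lines contained in a set of the last column are $y_0$, in the row of $Y_0$, and $g_0$, in the row of $G_0$. So the remote pairs are exactly $(Y_j,y_j)$ and $(G_j,g_j)$. No line $y_j$ or $g_j$ contains a point $Y_i$ or $G_i$, and $(*)$ fails. ∎

**Relation to the classification in [1].** Theorem 6.2 and Corollary 6.3 of [1] state that $\mathrm B$ is the only $(21_4)$ configuration with a threefold polycyclic geometric realization, and that there are exactly two geometric polycyclic $(21_4)$ configurations.

The search behind those statements runs over the voltage assignments on one fixed reduced Levi graph, that is, one fixed quotient of the incidence graph by the rotation group. That graph has four double edges, coming from the rows $r_0,m_0,b_0,c_0$ above. The reduced Levi graph of $\mathcal C$ has six double edges, one for each line other than $\ell(x_0)$ in the table of Step 3. So $\mathcal C$ lies outside that search. It does not conflict with the computations in [1], but the two statements must be restricted to the reduced Levi graphs examined there.
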